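\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\irr}{\chi'_{\rm irr}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Decomposing graphs of large degree into two\\ locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \textit{locally irregular} if the two ends of each edge have different degrees. The Local Irregularity Conjecture asserts that, apart from a known list of exceptions, every connected graph has an edge-decomposition into three locally irregular subgraphs. Przyby{\l}o proved this for graphs of large minimum degree, and complete graphs show that three subgraphs can be necessary.

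We prove that, when degrees are large, only cliques can make a third subgraph necessary. For every $\varepsilon>0$ there is a number $d_0$ such that two locally irregular subgraphs suffice whenever every edge has an end of degree at least $d_0$ and, for all $d\geq d_0$, no clique contains more than $(1-\varepsilon)d$ vertices of degree $d$. The condition on cliques is asymptotically best possible. We deduce the conjecture for all graphs in which every edge has an end of large degree, with the third subgraph consisting of vertex-disjoint paths of length $2$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is \textit{locally irregular} if the two ends of each edge have different degrees. The notion comes from the 1-2-3 Conjecture of Karo\'nski, {\L}uczak, and Thomason~\cite{KLT04}, now a theorem of Keusch~\cite{Keu24}: a graph without isolated edges becomes locally irregular when suitable edges are doubled or tripled.

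Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BBPW15} proposed to partition the edges instead of multiplying them. A graph $G$ is \textit{decomposable} if its edges can be coloured so that every colour class forms a locally irregular graph. The least number of colours needed is the \textit{irregular chromatic index} $\irr(G)$. The graphs that are not decomposable were determined in~\cite{BBPW15}, where it was conjectured that three colours suffice for all others. Sedlar and \v{S}krekovski~\cite{SS21} found that four are needed for the \textit{bow-tie}, which is an edge with two triangles attached at each end. The Local Irregularity Conjecture now reads as follows.

\begin{conjecture}[\cite{BBPW15,SS24}]\label{conj}
If $G$ is a connected decomposable graph other than the bow-tie, then $\irr(G)\leq 3$.
\end{conjecture}

The first constant bound for all decomposable graphs, namely $328$, is due to Bensmail, Merker, and Thomassen~\cite{BMT17}. It was lowered to $220$ by Lu\v{z}ar, Przyby{\l}o, and Sot\'ak~\cite{LPS18}, and recently to $18$ by Lintzmayer, Mota, Sambinelli, and dos Santos~\cite{LMSS26}. The conjectured bound itself is known when all degrees are large.

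\begin{theorem}[Przyby{\l}o~\cite{Prz16}]\label{thm-prz}
If $G$ has minimum degree at least $10^{10}$, then $\irr(G)\leq 3$.
\end{theorem}

No degree condition alone can reduce this to two colours. If the edges of $K_{d+1}$ are coloured red and blue, then some two vertices have the same red degree. They also have the same blue degree, so the edge between them can have neither colour. Moreover, deciding whether $\irr(G)\leq 2$ is \textsf{NP}-complete~\cite{BBS15}. Two colours are known to suffice for $16$-edge-connected bipartite graphs~\cite{BMT17}, and for regular graphs whose degree is at least $12$ times their chromatic number, by work of Addario-Berry, Dalal, and Reed~\cite{ADR08} on edge-weightings. It was asked in~\cite{BMT17} whether a bipartite graph of minimum degree at least $3$ can need more than two.

In this paper we show that, for large degrees, every obstruction to using two colours resembles $K_{d+1}$.

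\begin{theorem}\label{thm-main}
For every $\varepsilon>0$ there exists a number $d_0$ such that $\irr(G)\leq 2$ for every graph $G$ with the following two properties.
\begin{itemize}
\item[(i)] Every edge has an end of degree at least $d_0$.
\item[(ii)] For every $d\geq d_0$, no clique contains more than $(1-\varepsilon)d$ vertices of degree $d$.
\end{itemize}
\end{theorem}

The cycle $C_6$ shows that some condition like (i) is needed, and complete graphs show that (ii) is asymptotically best possible. Nothing is assumed about connectivity, chromatic number, or the ratio between degrees. Arbitrarily large cliques are allowed if the degrees of their vertices vary. Since $\irr(G)\leq 1$ means that $G$ is locally irregular, the theorem gives the exact irregular chromatic index of every graph it covers.

Condition (ii) can always be arranged by deleting a very sparse subgraph. This gives Conjecture~\ref{conj} in a strong form for all graphs with no two adjacent vertices of low degree.

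\begin{theorem}\label{thm-three}
There exists a number $d_1$ with the following property. If every edge of $G$ has an end of degree at least $d_1$, then $G$ can be decomposed into two locally irregular subgraphs and a union of vertex-disjoint paths of length $2$. In particular, $\irr(G)\leq 3$.
\end{theorem}

We do not settle Conjecture~\ref{conj}, since our method says nothing about edges joining two vertices of low degree. We also make no attempt to compute $d_0$ or $d_1$.

The proof of Theorem~\ref{thm-main} has to overcome two difficulties. First, a clique of nearly $d$ vertices of degree $d$ needs nearly all of the possible red degrees. Second, when $G$ is not regular, separating the red degrees of two neighbours does not separate their blue degrees. In Section~\ref{sec-prep} we fix some structure in $G$. In Section~\ref{sec-approx} we construct a fractional red subgraph whose degrees are well spread in every neighbourhood. In Section~\ref{sec-exact} we turn it into an edge-colouring. Some vertices receive an exactly prescribed red degree, while the others absorb the errors and are only controlled by congruences. Finally, in Section~\ref{sec-cliques} we deduce Theorem~\ref{thm-three}.

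Several ingredients come from earlier work. Keeping an edge when the random labels of its ends have a large sum is an idea of Frieze, Gould, Karo\'nski, and Pfender~\cite{FGKP02}. Correcting the resulting degrees through a small random set of vertices appears in the work of Alon and Wei~\cite{AW23}. Prescribing degrees modulo numbers that grow with the degree is the method of~\cite{Prz16}, and pairing non-adjacent vertices in dense neighbourhoods goes back to Reed~\cite{Ree98}.

\section{Preparing the graph}\label{sec-prep}

We may assume $\varepsilon<1$. We choose positive constants
$$\varepsilon\gg\zeta\gg\kappa\gg\frac1M\gg\eta_1\gg\eta_2\gg\tau_2\gg\tau_1\gg\gamma\gg\frac1{d_0}\,,$$
by which we mean that each is sufficiently small in terms of those to its left. We take $M$ and $1/\gamma$ to be integers, and we set $\sigma=\varepsilon/16$, $\Lambda=2/\kappa$, and $\eta_0=1$. Until the end of Section~\ref{sec-exact}, $G$ is a graph satisfying (i) and (ii), and $d(v)$ denotes the degree of $v$ in $G$. We write $e(U)$ for the number of edges with both ends in $U$.

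\begin{definition}
Two adjacent vertices $u,v$ are \textbf{comparable} if $1/\Lambda\leq d(u)/d(v)\leq\Lambda$, and they are \textbf{peers} if $d(u)=d(v)$. The number of peers of $v$ is denoted by $k(v)$. A vertex $v$ is \textbf{big} if $d(v)\geq d_0/\Lambda$, and \textbf{small} otherwise. A big vertex $v$ is \textbf{full} if $k(v)\geq(1-\zeta)d(v)$.
\end{definition}

By (i), a small vertex has no comparable neighbour, and a vertex which has a peer has degree at least $d_0$.

Starting with the set of big vertices, we repeatedly remove a vertex $v$ which has fewer than $\eta_1d(v)$ comparable neighbours in the current set. Let $T_1$ be the set of removed vertices, and let $W$ be the set which remains. Every $v\in W$ has at least $\eta_1d(v)$ comparable neighbours in $W$. For $v\in T_1$, let $N_1(v)$ be the set of comparable neighbours of $v$ that were still present when $v$ was removed, so $|N_1(v)|<\eta_1d(v)$. For $v\in W$ we set $N_1(v)=\emptyset$. We also write $N_0(v)$ for the set of all comparable neighbours of $v$.

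Next, we fix a maximal collection $\mathcal P$ of disjoint pairs, each consisting of two non-adjacent full vertices which have the same degree $d$ and at least $d/2$ common neighbours. For a full vertex $v$, let $U(v)$ be the set of full peers of $v$. The following lemma is the only place where (ii) is used.

\begin{lemma}\label{lem-pairs}
If $v$ is a full vertex of degree $d$, then $e(U(v))\leq(1-\sigma)d^2/2$, or $U(v)$ contains at least $\sigma d$ pairs of $\mathcal P$.
\end{lemma}

\begin{proof}
Write $U=U(v)$ and suppose $e(U)>(1-\sigma)d^2/2$. All vertices in $U$ have degree $d$, and $|U|\leq d$. Hence $|U|>(1-\sigma)d$, and fewer than $\sigma d^2$ edges leave $U$. Call $u\in U$ \textit{typical} if it has at most $d/10$ neighbours outside $U$. More than $(1-11\sigma)d$ vertices are typical.

Any two typical vertices have at least $4d/5$ common neighbours. By the maximality of $\mathcal P$, the typical vertices that lie in no pair form a clique, so there are at most $(1-\varepsilon)d$ of them. If a typical vertex is paired with a vertex $w\notin U$, then $w$ has at least $d/2-d/10$ neighbours in $U$. There are fewer than $3\sigma d$ such vertices $w$. Thus, at least $(\varepsilon-14\sigma)d=2\sigma d$ typical vertices are paired with a vertex in $U$.
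\end{proof}

\section{Choosing approximate red degrees}\label{sec-approx}

In this section we assign to every big vertex $v$ a real number $y(v)$, which will be close to its red degree in the final colouring. For a function $w$ on the edges of a graph, we write $w(v)$ for the sum of $w$ over the edges incident with $v$.

For every $i$, the big vertices $v$ with $2^i\leq d(v)<2^{i+1}$ form the \textit{layer} $L_i$. Let $N^+(v)$ be the set of neighbours of a big vertex $v$ that lie in higher layers than $v$. Each vertex will receive a label $q(v)\in[-1,1]$, with $q(v)=0$ if $v$ is small. The labels determine the edge weights
$$x(uv)=\begin{cases}\frac12+\left(\frac12-\kappa\right)\sgn\big(q(u)+q(v)\big)&\text{if $u$ and $v$ are peers,}\\[2pt] \frac12+\frac18\big(q(u)+q(v)\big)&\text{otherwise,}\end{cases}$$
all of which lie in $[\kappa,1-\kappa]$. For a big vertex $v$ we define
$$c(v)=\frac{d(v)}2+\frac18\sum_{u\in N^+(v)}q(u),\qquad h(v)=\Big(\frac12-\kappa\Big)k(v)+\frac{d(v)-k(v)}8\,,$$
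and
$$y(v)=c(v)+h(v)q(v),\qquad \bar y(v)=d(v)-y(v)\,.$$
Thus $y(v)$ lies in the interval $J(v)=[c(v)-h(v),c(v)+h(v)]$, which depends only on the labels in higher layers. Since $|N^+(v)|\leq d(v)-k(v)$, we have
\begin{equation}\label{eq-range}
J(v)\subseteq[\kappa d(v),(1-\kappa)d(v)]\qquad\text{and}\qquad 2h(v)\geq d(v)/4\,.
\end{equation}
If $v$ is full, then $2h(v)\geq(1-2\kappa)(1-\zeta)d(v)\geq(1-2\zeta)d(v)$.

We choose the labels one layer at a time, starting with the highest. Once the layers above $L_i$ are fixed, we perform the following random experiment on $L_i$.
\begin{itemize}
\item If $v$ is not full, then $y(v)$ is chosen uniformly in $J(v)$.
\item If $v$ is full, then we choose $z(v)$ uniformly in $[0,d(v))$, using the same number for the two vertices of a pair in $\mathcal P$. If $z(v)\in J(v)$, we set $y(v)=z(v)$. Otherwise we say that $v$ is \textit{redrawn}, and we choose $y(v)$ uniformly in $J(v)$.
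\item Every vertex in $W\cap L_i$ is put into a set $T_2$ with probability $\eta_2$.
\end{itemize}
Apart from the sharing of $z$ within pairs, all choices are independent. In every case $y(v)$ is uniform in $J(v)$, so $q(v)$ is uniform in $[-1,1]$. We write $N_2(v)=N_0(v)\cap T_2$.

The \textit{$d$-cells} are the intervals $[j\gamma d,(j+1)\gamma d)$ for $j=0,\dots,1/\gamma-1$. For every big vertex $v$ we keep track of the following \textit{statistics}, where $C$ ranges over the $d(v)$-cells.
\begin{itemize}
\item[(S1)] The sum of $q(u)$ over the big neighbours $u\notin N^+(v)$ that are not peers of $v$.
\item[(S2)] For each multiple $s$ of $\gamma$ in $[-1,1]$, the sum of $\sgn(q(u)+s)$ over the peers $u$ of $v$.
\item[(S3)] The number $|N_2(v)|$.
\item[(S4)] For $j\in\{0,1,2\}$, the number of $u\in N_j(v)$ with $y(u)\in C$, and the number of $u\in N_j(v)$ with $\bar y(u)\in C$.
\item[(S5)] The number of peers $u$ of $v$ with $k(u)\geq k(v)$ and $y(u)\in C$.
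\item[(S6)] If $v$ is full, let $Z=\{u\in U(v):z(u)\in C\}$. We keep track of $|Z|$, of $e(Z)/d(v)$, of the number of pairs of $\mathcal P$ inside $Z$, and of the number of redrawn $u\in U(v)$ with $y(u)\in C$.
\end{itemize}
There are at most $K=16/\gamma$ statistics at $v$. Each one in (S1)--(S5) is a sum of terms in $[-1,1]$, one for each of some big neighbours $u$ with $d(u)\leq\Lambda d(v)$. Its \textit{predicted value} is obtained by replacing each term by its expectation in the experiment on the layer of $u$. The statistics in (S6) involve only the layer of $v$, and their predicted values are their expectations in that experiment.

\begin{lemma}\label{lem-lll}
The outcomes of the experiments can be chosen so that every statistic at every big vertex $v$ differs from its predicted value by at most $\gamma^3d(v)$.
\end{lemma}

\begin{proof}
Set $\nu=\gamma^3/(5\Lambda)$. Consider a nonempty layer $L_i$, with all higher layers fixed, and let $D=2^{i+1}$. Note that $D>d_0/\Lambda$. A \textit{unit} is a pair of $\mathcal P$ in $L_i$ or an unpaired vertex of $L_i$. Different units make independent choices.

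For every big vertex $v$, we split the neighbours of $v$ in $L_i$ into as few groups of size at most $D$ as possible. If $v\in L_i$, there is at most one group. For each group and each statistic at $v$, consider the bad event that the contribution of the group to the statistic differs from its expectation by more than $\nu D$. This contribution depends on at most $D$ units, and each unit can change it by at most $4$. By the bounded differences inequality~\cite{McD89}, the bad event has probability at most $2\exp(-\nu^2D/8)$.

A vertex of $L_i$ lies in fewer than $D$ groups. Hence a bad event shares a unit with at most $2KD^2$ bad events, and it is mutually independent of all others. Since $D$ is large, $4\cdot2KD^2\cdot2\exp(-\nu^2D/8)\leq1$. By the Lov\'asz Local Lemma (see~\cite{AS}), some outcome avoids all bad events. We fix such an outcome and continue with the next layer.

A statistic at $v$ involves only layers with $2^i\leq\Lambda d(v)$. Summing over these layers, its total error is at most
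$$\nu\sum_i\big(|N(v)\cap L_i|+2^{i+1}\big)\leq\nu(1+4\Lambda)d(v)\leq\gamma^3d(v)\,.\qedhere$$
\end{proof}

From now on we fix outcomes as in Lemma~\ref{lem-lll}. We say that two comparable neighbours $u,v$ are \textit{$\tau$-close} if $|y(u)-y(v)|$ or $|\bar y(u)-\bar y(v)|$ is at most $\tau(d(u)+d(v))$.

\begin{lemma}\label{lem-spread}
Let $v$ be a big vertex of degree $d$.
\begin{itemize}
\item[(a)] We have $|x(v)-y(v)|\leq\gamma d$.
\item[(b)] If $v\in W$, then $\eta_1\eta_2d/2\leq|N_2(v)|\leq2\eta_2d$.
\item[(c)] If $\gamma\leq\tau\leq\tau_2$ and $j\in\{0,1,2\}$, then at most $120\Lambda^2\eta_j\tau d$ vertices in $N_j(v)$ are $\tau$-close to $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The predicted value of (S1) is $0$, and that of (S2) is $k(v)s$. The sum in (S2) is non-decreasing in $s$, so at $s=q(v)$ it differs from $k(v)q(v)$ by at most $(\gamma+\gamma^3)d$. Therefore $|x(v)-y(v)|\leq\frac12(\gamma+\gamma^3)d+\frac18\gamma^3d$, which gives (a). If $v\in W$, then the predicted value of (S3) lies between $\eta_1\eta_2d$ and $\eta_2d$, which gives (b).

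Let $u\in N_0(v)$ and let $C$ be a $d$-cell. By~\eqref{eq-range}, the probability that $y(u)\in C$ is at most $4\gamma d/d(u)\leq4\Lambda\gamma$, whatever happened in the layers above $u$. The same holds for $\bar y(u)$. So the statistics in (S4) have predicted value at most $4\Lambda\eta_j\gamma d$, and actual value at most $5\Lambda\eta_j\gamma d$. If $u$ is $\tau$-close to $v$, then $y(u)$ is within $2\Lambda\tau d$ of $y(v)$, or $\bar y(u)$ is within $2\Lambda\tau d$ of $\bar y(v)$. Since $2\Lambda\tau<\kappa$, both of these ranges lie in $[0,d)$, and each meets at most $12\Lambda\tau/\gamma$ of the $d$-cells. This gives (c).
\end{proof}

Peers will need different red degrees. To find room for them inside the cells, we use the following theorem, in which $\omega$ is the clique number. A short proof is given in~\cite{KR16}.

\begin{theorem}[Reed~\cite{Ree98}]\label{thm-reed}
There is an absolute constant $\theta\in(0,1)$ such that every graph $H$ satisfies $\chi(H)\leq\lceil(1-\theta)(\Delta(H)+1)+\theta\,\omega(H)\rceil$.
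\end{theorem}

\begin{lemma}\label{lem-cell}
Let $C$ be a $d$-cell, and let $H$ be the subgraph of $G$ induced by the big vertices $v$ with $d(v)=d$ and $y(v)\in C$. Then $\chi(H)\leq(1-\kappa)\gamma d$.
\end{lemma}

\begin{proof}
We first colour the subgraph $H'$ induced by the full vertices of $H$. Let $v\in V(H')$, and let $Z$ be as in (S6). Every neighbour of $v$ in $H'$ lies in $Z$ or is redrawn. A vertex $u\in U(v)$ lies in $Z$ with probability exactly $\gamma$. It is redrawn with $y(u)\in C$ with probability at most $2\zeta\gamma/(1-2\zeta)\leq3\zeta\gamma$. Hence $|Z|\leq(\gamma+\gamma^3)d$, and $v$ has at most $(3\zeta\gamma+\gamma^3)d$ redrawn neighbours in $H'$. In particular,
$$\Delta(H')\leq(1+4\zeta)\gamma d\,.$$

We now bound the cliques in $Z$ using Lemma~\ref{lem-pairs}. Suppose first that $e(U(v))\leq(1-\sigma)d^2/2$. Adjacent vertices are never paired, so both ends of an edge in $U(v)$ lie in $Z$ with probability $\gamma^2$. Thus
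$$2e(Z)\leq(1-\sigma)\gamma^2d^2+2\gamma^3d^2\leq(1-\sigma/2)\gamma^2d^2\,,$$
and a clique in $Z$ has at most $(1-\sigma/4)\gamma d+1$ vertices. Otherwise $U(v)$ contains at least $\sigma d$ pairs of $\mathcal P$, each of which lies in $Z$ with probability $\gamma$. Then $Z$ contains at least $(\sigma\gamma-\gamma^3)d$ pairs. A clique misses a vertex in each of them, so the same bound holds. Adding $v$ and its redrawn neighbours, we get
$$\omega(H')\leq(1-\sigma/5)\gamma d\,.$$
By Theorem~\ref{thm-reed}, we have $\chi(H')\leq(1+4\zeta-\theta\sigma/5)\gamma d+2\leq(1-\kappa)\gamma d$.

We colour the other vertices of $H$ greedily, in order of non-increasing $k(v)$. When we reach $v$, each coloured neighbour $u$ satisfies $k(u)\geq k(v)$, so it is counted in (S5). Every peer $u$ with $k(u)\geq k(v)$ has $h(u)\geq h(v)$. Since $v$ is not full,
$$2h(v)\geq k(v)-2\kappa d+\zeta d/4\geq(1+\zeta/8)k(v)\,.$$
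The predicted value of (S5) is therefore at most $k(v)\gamma d/(2h(v))\leq(1-\zeta/9)\gamma d$. So $v$ has at most $(1-\kappa)\gamma d-1$ coloured neighbours, and a colour is available.
\end{proof}

\section{Decompositions into two locally irregular subgraphs}\label{sec-exact}

Let $X=W\setminus T_2$, so that $X$, $T_1$, and $T_2$ partition the big vertices. We shall prescribe the red degrees exactly on $X$, and up to congruences on $T_1$ and $T_2$. The three sets are kept apart in red by residues modulo $M$, and in blue by residues modulo $M+1$. The next two lemmas make these prescriptions.

\begin{lemma}\label{lem-exact}
There is a function $f:X\to\mathbb Z$ such that $f(u)\neq f(v)$ whenever $u,v\in X$ are peers, and such that every $v\in X$ satisfies $|f(v)-y(v)|\leq\gamma d(v)$ and
$$f(v)\not\equiv0,1,2,3\pmod M,\qquad d(v)-f(v)\not\equiv0,1,2,3\pmod{M+1}\,.$$
\end{lemma}

\begin{proof}
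Let $d$ be the degree of a big vertex. Every $d$-cell contains at least $\gamma d-1-8(\gamma d/M+1)\geq(1-\kappa)\gamma d$ integers satisfying the two congruence conditions. We use them as the colours in Lemma~\ref{lem-cell}.
\end{proof}

For $j\in\{1,2\}$, set $\mu_j=\sqrt{\eta_j}\,\tau_j$. For $v\in T_j$, let $m(v)$ be the number of the form $2^sM(M+1)$, with $s\geq0$ an integer, for which $\mu_jd(v)/2<m(v)\leq\mu_jd(v)$.

\begin{lemma}\label{lem-residues}
For $j\in\{1,2\}$, there are integers $t(v)$, $v\in T_j$, with
$$t(v)\equiv2j-2\pmod M,\qquad d(v)-t(v)\equiv2j-1\pmod{M+1}\,,$$
such that any two $\tau_j$-close vertices $u,v\in T_j$ satisfy
$$t(u)\not\equiv t(v)\quad\text{and}\quad d(u)-t(u)\not\equiv d(v)-t(v)\pmod{\min\{m(u),m(v)\}}\,.$$
\end{lemma}

\begin{proof}
We choose the values greedily. We treat $T_1$ in the reverse of the order in which it was removed, and $T_2$ in any order. In both cases, the comparable neighbours of $v$ treated before $v$ lie in $N_j(v)$. By the Chinese Remainder Theorem, the first two conditions are satisfied by
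$$\frac{m(v)}{M(M+1)}>\frac{\sqrt{\eta_j}\,\tau_jd(v)}{2M(M+1)}$$
residues modulo $m(v)$. If $u\in T_j$ is comparable to $v$, then $m(v)/m(u)\leq2\Lambda$, and one of $m(u),m(v)$ divides the other. So each earlier $\tau_j$-close vertex excludes at most $4\Lambda$ residues. By Lemma~\ref{lem-spread}(c), at most $480\Lambda^3\eta_j\tau_jd(v)$ residues are excluded in total. As $\eta_j$ is small in terms of $M$ and $\Lambda$, some residue remains.
\end{proof}

To realise these prescriptions we need two tools. The first is standard.

\begin{lemma}\label{lem-round}
For every graph $H$ and every $w:E(H)\to[0,1]$, there exists $w':E(H)\to\{0,1\}$ with $|w'(v)-w(v)|<2$ for all $v$. If $H$ is bipartite, then $2$ can be replaced by $1$.
\end{lemma}

\begin{proof}
If $H$ is bipartite, then its incidence matrix is totally unimodular. So the feasible system $0\leq w'(e)\leq1$, $\lfloor w(v)\rfloor\leq w'(v)\leq\lceil w(v)\rceil$ has an integer solution. In general, orient $H$ arbitrarily, split each vertex into one vertex for its in-edges and one for its out-edges, and apply the bipartite case.
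\end{proof}

The second is due to Addario-Berry, Dalal, McDiarmid, Reed, and Thomason. We quote it in the form given in~\cite{Prz16}, where the corollary below also essentially appears.

\begin{theorem}[\cite{ADMRT07}]\label{thm-admrt}
Let $F$ be a graph. For each vertex $v$, let $a_v^-\in[d_F(v)/3-1,\,d_F(v)/2]$ and $a_v^+\in[d_F(v)/2-1,\,2d_F(v)/3]$ be integers. Then $F$ has a spanning subgraph $H$ with $d_H(v)\in\{a_v^-,a_v^-+1,a_v^+,a_v^++1\}$ for all $v$.
\end{theorem}

\begin{corollary}\label{cor-mod}
Let $F$ be a graph and $T\subseteq V(F)$. For each $v\in T$, let $a_v$ and $m_v\geq1$ be integers with $6m_v\leq d_F(v)$. Then $F$ has a spanning subgraph $H$ such that $d_H(v)$ is congruent to $a_v$ or $a_v+1$ modulo $m_v$ for all $v\in T$.
\end{corollary}

\begin{proof}
Both intervals in Theorem~\ref{thm-admrt} have length $d_F(v)/6+1$. So each contains an integer, and for $v\in T$ each contains an integer congruent to $a_v$ modulo $m_v$.
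\end{proof}

We can now construct the edge-colouring.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We change the weights $x$ into weights $1$ (red) and $0$ (blue) in three steps, which settle the red degrees on $T_1$, on $X$, and on $T_2$, in this order.

Call an edge $uv$ \textit{forced} if $u,v\in X$ are comparable and either $f(u)=f(v)$ or $d(u)-f(u)=d(v)-f(v)$. These equalities cannot both hold, since $u$ and $v$ would then be peers with the same value of $f$. The ends of a forced edge are $\gamma$-close. By Lemma~\ref{lem-spread}(c), each $v\in X$ is incident with at most $120\Lambda^2\gamma d(v)$ forced edges. Let $B$ be the bipartite graph formed by the edges joining a vertex of $X$ to a comparable vertex of $T_2$, and let $G'=G-E(B)$.

\medskip
\textit{Step 1.} We round the weights on $G'$ by Lemma~\ref{lem-round}. The same lemma, applied to the constant weight $7\mu_1$, gives a spanning subgraph $F_1$ of $G'$ with $|d_{F_1}(v)-7\mu_1d_{G'}(v)|<2$ for all $v$. If $v\in T_1$, then all edges at $v$ belong to $G'$, so $d_{F_1}(v)\geq6m(v)$. By Corollary~\ref{cor-mod}, we can recolour the edges of $F_1$ so that the red degree of every $v\in T_1$ is congruent to $t(v)$ or $t(v)+1$ modulo $m(v)$. After that, we colour each forced edge $uv$ blue if $f(u)=f(v)$, and red otherwise. This does not affect $T_1$.

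Let $w$ be the resulting weighting, which still equals $x$ on $B$. By Lemma~\ref{lem-spread}(a), every big vertex $v$ satisfies
\begin{equation}\label{eq-step1}
|w(v)-y(v)|\leq(\gamma+7\mu_1+120\Lambda^2\gamma)d(v)+4\leq\tau_1d(v)/2\,.
\end{equation}
The forced edges and the edges incident with $T_1$ will not be changed again.

\medskip
\textit{Step 2.} For each $v\in X$, we add $(f(v)-w(v))/d_B(v)$ to the weight of every edge of $B$ at $v$. We have $|f(v)-w(v)|\leq\tau_1d(v)$ by~\eqref{eq-step1}, and $d_B(v)=|N_2(v)|\geq\eta_1\eta_2d(v)/2$ by Lemma~\ref{lem-spread}(b). So each weight changes by at most
$$\frac{2\tau_1}{\eta_1\eta_2}\leq\frac{\tau_2}4\leq\kappa$$
and remains in $[0,1]$. The total weight at each $v\in X$ is now the integer $f(v)$. We round the weights on $B$ by the bipartite case of Lemma~\ref{lem-round}. Now all edges are coloured, and each $v\in X$ has red degree exactly $f(v)$. The red degree of each $v\in T_2$ differs from $y(v)$ by at most $\tau_1d(v)/2+\tau_2d(v)/4+1\leq\tau_2d(v)/2$.

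\medskip
\textit{Step 3.} Consider the graph on $T_2$ formed by the edges with comparable ends. The degree of $v$ in this graph is $|N_2(v)|$. We apply Lemma~\ref{lem-round} to it with the constant weight $14\mu_2/(\eta_1\eta_2)\leq1$. By Lemma~\ref{lem-spread}(b), this gives a subgraph $F_2$ such that every $v\in T_2$ satisfies
$$6m(v)\leq7\mu_2d(v)-2\leq d_{F_2}(v)\leq\frac{28\mu_2}{\eta_1}d(v)+2\leq\frac{\tau_2}2d(v)\,.$$
By Corollary~\ref{cor-mod}, we can recolour the edges of $F_2$ so that the red degree of every $v\in T_2$ is congruent to $t(v)$ or $t(v)+1$ modulo $m(v)$. No vertex outside $T_2$ is affected.

\medskip
Let $r(v)$ and $b(v)=d(v)-r(v)$ be the final red and blue degrees. We have $r=f$ on $X$. For each $v\in T_j$ we have $|r(v)-y(v)|=|b(v)-\bar y(v)|\leq\tau_jd(v)$, and there is an $i_v\in\{0,1\}$ with
\begin{equation}\label{eq-final}
r(v)\equiv t(v)+i_v,\qquad b(v)\equiv d(v)-t(v)-i_v\pmod{m(v)}\,.
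\end{equation}
It remains to check that the ends of every edge $uv$ have different degrees in the colour of $uv$.

First, suppose that $u$ and $v$ are not comparable, say $d(u)>\Lambda d(v)$. Then $u$ is big by (i). By~\eqref{eq-range}, both $r(u)$ and $b(u)$ are at least $(\kappa-\tau_2)d(u)\geq d(u)/\Lambda>d(v)$. We may thus assume that $u$ and $v$ are comparable, and hence both big.

For a vertex in $T_j$, the residue of its red degree modulo $M$ and the residue of its blue degree modulo $M+1$ both lie in $\{2j-2,2j-1\}$. For a vertex in $X$, neither lies in $\{0,1,2,3\}$. So if $u$ and $v$ belong to different sets among $X,T_1,T_2$, then they differ in both colours.

Next, suppose $u,v\in T_j$. If they are not $\tau_j$-close, then they again differ in both colours. So let them be $\tau_j$-close. If $r(u)=r(v)$, then~\eqref{eq-final} taken modulo $M$ gives $i_u=i_v$. Hence $t(u)\equiv t(v)$ modulo $\min\{m(u),m(v)\}$, contrary to Lemma~\ref{lem-residues}. The same argument modulo $M+1$ shows that $b(u)\neq b(v)$.

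Finally, suppose $u,v\in X$. If $r(u)=r(v)$, then $uv$ is a forced blue edge, and $b(u)\neq b(v)$. If $b(u)=b(v)$, then $uv$ is a forced red edge, and $r(u)\neq r(v)$. Otherwise $u$ and $v$ differ in both colours. Thus both colour classes are locally irregular.
\end{proof}

Taking $\varepsilon=1/2$, we obtain the following special case. It answers the question from~\cite{BMT17} on bipartite graphs when minimum degree $3$ is replaced by a large constant.

\begin{corollary}
There exists a number $d_0$ such that $\irr(G)\leq2$ for every triangle-free graph $G$ in which every edge has an end of degree at least $d_0$.
\end{corollary}

\section{Decomposing graphs with large cliques}\label{sec-cliques}

Condition (ii) only concerns vertices of exactly the same degree. To satisfy it we therefore need not destroy the large cliques of a graph. It is enough to lower some of their degrees by $1$ and others by $2$.

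\begin{proof}[Proof of Theorem~\ref{thm-three}]
Let $d_0$ be given by Theorem~\ref{thm-main} for $\varepsilon=1/10$. We may assume $d_0\geq200$, and we set $d_1=d_0+2$. Call a clique $K$ of $G$ \textit{heavy} if $|K|\geq100$ and $|K|\geq4d_G(v)/5$ for all $v\in K$. Let $\mathcal K$ be a maximal collection of disjoint heavy cliques.

Let $K\in\mathcal K$, and let $s$ be the largest number of vertices in $K$ that have a common degree. If $s\leq3|K|/4$, we do nothing. Otherwise we cover all but at most two of these $s$ vertices by disjoint paths of length $2$ among them, and we delete the edges of these paths. Afterwards no degree occurs in $K$ more than $2s/3+(|K|-s)<3|K|/4$ times. Let $P$ be the union of all deleted paths, and let $G'=G-E(P)$. For every $K\in\mathcal K$, at most $3|K|/4$ vertices of $K$ have a common degree in $G'$.

Degrees have dropped by at most $2$, so $G'$ satisfies (i). Suppose it violates (ii). Then for some $d\geq d_0$, it contains a clique $K'$ of more than $9d/10$ vertices, all of degree $d$ in $G'$. This clique is heavy in $G$, so it shares a vertex $v$ with some $K\in\mathcal K$. We have $|K\cup K'|\leq d_G(v)+1\leq d+3$, and hence $|K\setminus K'|<d/10+3$. On the other hand, $|K\setminus K'|\geq|K|/4\geq d_G(v)/5\geq d/5$, which is a contradiction.

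Thus $\irr(G')\leq2$ by Theorem~\ref{thm-main}. Since $P$ is locally irregular, we get $\irr(G)\leq3$.
\end{proof}

Our proof needs a linear number of spare red degrees in every clique, so it does not reach graphs that contain cliques of $d-o(d)$ vertices of degree $d$. It would be interesting to know whether high connectivity can take the place of this spare room.

\begin{question}
Is there a number $k$ such that $\irr(G)\leq2$ for every $k$-connected graph $G$ which is not complete?
\end{question}

\end{document}
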